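# Dynamical localization for scattering quantum walks without regularity of the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joye, Schaefer and Warzel proved strong-disorder dynamical localization for scattering quantum walks on bounded-degree graphs, assuming that the random phases have a bounded density. We remove this assumption. Their conclusion holds on all bounded-degree graphs if and only if the law of the phases has no atoms. Exponential dynamical localization also holds for laws with small atoms, including finitely supported laws, at a rate that is optimal up to an absolute constant. The proof uses neither spectral averaging nor unique continuation.

## 1. Introduction

Let $(V,E)$ be a connected simple graph, finite or infinite, with degrees at most $d$, where $d\ge2$. An *arc* is a directed edge, identified with a basis vector of $\ell^2(\text{arcs})$. The distance between two arcs is the distance between their tails. Write
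$$\psi_x^-=(\psi(y\to x))_{y\sim x},\qquad \psi_x^+=(\psi(x\to y))_{y\sim x}.$$
Given deterministic unitary matrices $S_x$ and random phases $\zeta_x$ on the unit circle $\mathbb T$, the scattering quantum walk $U$ is defined by
$$(U\psi)^+_x=\zeta_xS_x\psi_x^- .$$
Its eigenfunction correlator is $Q(e,f)=\sup|\langle f,F(U)e\rangle|$, the supremum being over Borel functions with $|F|\le1$.

### Previous results

The best previous result for this model is due to Joye, Schaefer and Warzel [1, Theorem 2]. If the phases are i.i.d. with a **bounded density**, then for every $g>0$ there are $\varphi,c>0$ such that $\sup_x\|S_x-1\|\le\varphi$ implies
$$\mathbb E\sup_{n\in\mathbb Z}|\langle f,U^n1_I(U)e\rangle|\le c\,e^{-g\operatorname{dist}(e,f)}\quad\text{for all }e,f,I.\tag{1}$$
They use the Hilbert–Schmidt norm. We use the operator norm, which is equivalent at fixed $d$.

Earlier results for multidimensional unitary models [2, 3] also assume a density. Arbitrary nontrivial laws have been treated for CMV matrices, which are one-dimensional [4, 5]. To my knowledge, localization with discrete disorder was not known for quantum walks in higher dimensions.

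For the self-adjoint Anderson model, the closest result is Imbrie's [6]. It treats potentials uniform on many values, on Euclidean lattices at large disorder, and gives power-law decay of the averaged correlator. Bernoulli potentials are treated near the spectral edge in [7–10], and at large disorder on $\mathbb Z^2$, away from exceptional energies, in [11]. These proofs rely on unique continuation or related lower bounds on eigenfunctions. Such bounds are not available for general graphs and scattering matrices.

### New results

**Theorem 1.** *Let $0<\delta\le1$ and $p\le d^{-10^5}$. Suppose that the phases are independent and that, for all $x\in V$ and $z\in\mathbb T$,*
$$\mathbb P(|\zeta_x-z|\le\delta)\le p,\qquad \|S_x-1\|\le\frac{\delta^2}{160d^2}.$$
*Then*
$$\mathbb E\,Q(e,f)\le p^{\operatorname{dist}(e,f)/10^4}\qquad\text{whenever }\operatorname{dist}(e,f)\ge600.$$
*Almost surely, $U$ has an orthonormal basis of exponentially decaying eigenvectors.*

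Nothing is assumed about the laws below the single scale $\delta$, and they need not be identical. For example, the phases may be uniform on the $n$-th roots of unity for a large fixed $n$.

For i.i.d. phases with law $\mu$, let $g_*(\mu,d)$ be the supremum of the rates $g\geq0$ with the following property: there are $\varphi,c>0$ such that (1) holds on every graph of degree at most $d$ whenever $\sup_x\|S_x-1\|\le\varphi$.

**Theorem 2.** *Let $\alpha=\max_z\mu(\{z\})$. Then $g_*(\mu,d)=\infty$ if and only if $\alpha=0$. If $0<\alpha<d^{-10^5}$, then*
$$10^{-4}\log(1/\alpha)\le g_*(\mu,d)\le2\log(1/\alpha).$$

The constants are not optimized. Localization for laws with large atoms, such as two-valued phases, is not addressed.

### Method

At a fixed spectral parameter, we enlarge each resonant region until it reflects almost perfectly. A region that fails this test contains a long path along which an approximate eigenvector grows geometrically. This confines the phases along the path to small sets, however weak the couplings are. A Peierls argument then gives exponential tails for the regions.

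Growing collars around resonances goes back to Fröhlich and Spencer [12]. The use of one influential site per layer appears in [6]. Testing one region at the spectrum of an independent region is as in [13], and the final count of localization centres follows an idea of [14].

## 2. An exploration at fixed spectral parameter

Until the passage to infinite volume in Section 6, the graph is finite. Put
$$\eta=\frac{\delta}{10d},\quad M=\frac{40d^{3/2}}{\delta},\quad\theta=\frac{\delta}{2M},\quad K=\frac3\theta,\quad q=4d\sqrt p .$$
Averaging the hypothesis over $z$ gives $p\ge\delta/\pi$. Hence $M\ge1/p\ge1/q$. Also $K\le M^2$ and $\sqrt d\,\|S_x-1\|\le\theta/2$.

For $\Omega\subset V$, let $U_\Omega$ be the walk on the subgraph induced by $\Omega$, with $S_x$ replaced by the identity at vertices that have a neighbour outside $\Omega$. It depends only on the phases in $\Omega$.

In Sections 2–4 we fix $\Omega$ and $\lambda\in\mathbb T$ and work with $U_\Omega$. We write $\partial A$ for the outer vertex boundary of $A$. Maxima over empty sets are $0$. All conditions on the phases below are semialgebraic, hence measurable.

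For a vector $\psi$, let $a_x=a_x(\psi)$ be the maximum of $|\psi|$ over the arcs entering or leaving $x$. Define
$$\rho_x\psi=\zeta_xS_x\psi_x^--\lambda\psi_x^+,\qquad\|\rho\psi\|_A^2=\sum_{x\in A}\|\rho_x\psi\|^2,$$
$$\mathcal E_A=K\big(\|\psi\|\,\|\rho\psi\|_A\big)^{1/2},\qquad b_A=\max\Big(\mathcal E_A,\ \max_{u\in\partial A}a_u\Big).$$

The deviation from perfect reflection at $x$ is
$$\kappa(x\to y)=\lambda\psi(x\to y)-\zeta_x\psi(y\to x).$$
It is a component of $\zeta_x(S_x-1)\psi_x^--\rho_x\psi$. Since $\|\rho_x\psi\|\le2\|\psi\|$, we have $\|\rho_x\psi\|\le\sqrt2\,\mathcal E_{\{x\}}/K$. Therefore
$$|\kappa(x\to y)|\le\theta\max(a_x,\mathcal E_{\{x\}}).\tag{2}$$
Direct substitution gives
$$(\lambda^2-\zeta_x\zeta_y)\,\psi(x\to y)=\lambda\kappa(x\to y)+\zeta_x\kappa(y\to x).\tag{3}$$

An edge $xy$ is *resonant* if $|\lambda^2-\zeta_x\zeta_y|\le\delta$. A set $C$ is *stable* if
$$|\kappa(x\to y)|\le\theta\,b_C\quad\text{for every }\psi\text{ and every arc }x\to y\text{ from }C\text{ to }\partial C.$$
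Stability depends only on the phases in $C$.

**The exploration.** Let $R_0$ be the set of endpoints of resonant edges, and let $m_k=2^k$. Given $R_k$, we use the following terms.

- The *$k$-cells* are the connected components of $R_k$. Vertices outside $R_k$ are *$k$-free*.
- For distinct $k$-free vertices, $u\approx_kv$ means that $u\sim v$, or that $u,v\in\partial C$ for some stable $k$-cell $C$.
- The *$k$-depth* of a $k$-free vertex is the least number of vertices in a $\approx_k$-path from it to a neighbour of an unstable $k$-cell. It is infinite if there is no such path.

For $k\ge1$, obtain $R_k$ from $R_{k-1}$ by adding all vertices of $(k-1)$-depth at most $2m_k$.

A $k$-cell consists of $(k-1)$-cells, its *children*, and of *new* vertices. If it has no new vertex, it is a stable $(k-1)$-cell. Otherwise each new vertex is joined, inside the cell, to an unstable child by a path containing at most $2m_k$ new vertices.

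An unstable cell has nonempty boundary and so grows. Hence the process terminates with all cells stable. Without an index, "cell", "free" and $\approx$ refer to the final stage.

**Lemma 3.** *Let $A$ be a union of $k$-cells and $k$-free vertices. Let $x\in A$ be $k$-free and not adjacent to an unstable $k$-cell. Suppose that $a_x>\mathcal E_A$, and that $a_x>a_y$ for every neighbour $y\notin A$ of $x$. Then there is $u\in A\cup\partial A$ with $u\approx_kx$ and $a_u\ge Ma_x$.*

*In particular, if $a_x>b_A$, there is such a $u$ in $A$.*

*Proof.* Let $a_x$ be attained on the edge $xy$. Then $a_y\ge a_x$, so $y\in A$. The edge is not resonant, so (3) gives
$$\delta a_x\le|\kappa(x\to y)|+|\kappa(y\to x)|.$$
By (2), the first term is at most $\theta a_x\le\delta a_x/2$. Hence $|\kappa(y\to x)|\ge\theta Ma_x$.

If $y$ is $k$-free, (2) gives $a_y\ge Ma_x$. Otherwise $y$ lies in a stable $k$-cell $C\subset A$, and $b_C\ge Ma_x$. Since $\mathcal E_C\le\mathcal E_A<a_x$, some $u\in\partial C$ has $a_u\ge Ma_x$. ∎

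At the final stage, a free vertex $x\in A$ with $a_x>b_A$ would start an infinite strictly increasing sequence in a finite set. So, for any union $A$ of cells and free vertices and any $\psi$,
$$a_x\le b_A\qquad\text{for all free }x\in A.\tag{4}$$

Let $\mathcal H_A$ be the space of vectors supported on arcs with an endpoint in $A$. Its dimension is at most $2d|A|$.

**Lemma 4.** *Let $A$ be an unstable $k$-cell, with $k\ge1$ and $m=m_k$. There are $\psi\in\mathcal H_A$ and new vertices $y_1,\dots,y_{2m}$ of $A$, forming an induced path for $\approx_{k-1}$, such that*
$$a_{y_1}>b_A,\qquad a_{y_{j+1}}\ge Ma_{y_j}.$$

*Proof.* Take $\psi$ and an arc $x\to y$ leaving $A$ with $|\kappa(x\to y)|>\theta b_A$. Projecting $\psi$ onto $\mathcal H_A$ preserves this inequality.

If $x$ is new, (2) gives $a_x>b_A$, and we set $y_1=x$. Otherwise $x$ lies in a child $C$, which is stable because its neighbour $y$ was not added. Then $b_C>b_A\ge\mathcal E_C$, so some $y_1\in\partial C$ has $a_{y_1}>b_A$. This vertex is not in $\partial A$, so it is a new vertex of $A$.

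In both cases $y_1\approx_{k-1}y$. Since $y\notin R_k$, the $(k-1)$-depth of $y_1$ is at least $2m$. We can therefore apply Lemma 3 at stage $k-1$ successively $2m-1$ times.

At each step choose $y_{j+1}$ to maximize $a_u$ among $u\in A$ with $u\approx_{k-1}y_j$. Later vertices have larger amplitude, so they are not $\approx_{k-1}$-neighbours of $y_j$. Thus the path is induced. ∎

## 3. A one-site estimate

The next lemma replaces spectral averaging. Fix a set $A$. For $B\subset A$ and $0<\Delta\le1$, consider on $\mathcal H_A$ the quadratic form
$$|\psi|_{B,\Delta}^2=\Delta^{-1}\|\rho\psi\|_B^2+\sum_{e\not\subset B}|\psi(e)|^2,$$
where $e\not\subset B$ means that $e$ has an endpoint outside $B$.

Let $n_B(\Delta)$ be the number of eigenvalues of this form that are at most $\Delta$. It depends only on the phases in $B$. The forms for $B$ and $B\setminus\{y\}$ agree on vectors that vanish on all arcs at $y$. By min–max,
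$$0\le n_B(\Delta)\le2d|A|,\qquad|n_B(\Delta)-n_{B\setminus\{y\}}(\Delta)|\le2d.\tag{5}$$

**Lemma 5.** *Fix $y\in B$, the phases on $B'=B\setminus\{y\}$, and an integer $n$. Let $Z(B,y,n)$ be the set of values of $\zeta_y$ for which there are $\Delta\in(0,1]$ and $\psi\in\mathcal H_A$ with*
$$n_{B'}(\Delta)=n,\qquad\|\psi_y^-\|=1,\qquad|\psi|_{B,\Delta}^2+\Delta\|\psi\|^2\le\eta^2 .$$
*Then $Z(B,y,n)$ is covered by $d$ closed discs of radius $\delta$ centred on $\mathbb T$.*

*Proof.* Define the flux
$$\Phi_B(\chi,\psi)=\sum_{x\in B}\big(\langle\chi_x^+,\psi_x^+\rangle-\langle\chi_x^-,\psi_x^-\rangle\big).$$
Arcs inside $B$ cancel. So, whatever phases and scales are used in the two forms,
$$|\Phi_B(\chi,\psi)|\le|\chi|_{B,\Delta'}\,|\psi|_{B,\Delta}.\tag{6}$$
If $\rho'_x$ is computed with the phase $\zeta_x'$, unitarity of $S_x$ gives
$$\big|\langle\chi_x^+,\psi_x^+\rangle-\overline{\zeta'_x}\zeta_x\langle\chi_x^-,\psi_x^-\rangle\big|\le\|\rho_x'\chi\|\,\|\psi_x^+\|+\|\chi_x^-\|\,\|\rho_x\psi\|.\tag{7}$$

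Let $\zeta,\zeta'\in Z(B,y,n)$ have witnesses $(\Delta,\psi)$ and $(\Delta',\psi')$, with $\Delta'\le\Delta$. We claim that
$$|\zeta-\zeta'|\,\big|\langle(\psi')^-_y,\psi_y^-\rangle\big|\le10\eta=\delta/d.\tag{8}$$
Both outgoing vectors at $y$ have norm at most $1+\eta$, and $\eta\le1/20$. Hence $|\psi|_{B',\Delta}\le3/2$ and $|\psi'|_{B',\Delta'}\le3/2$.

We first find a decomposition
$$\psi'=\xi+\chi,\qquad|\xi|_{B',\Delta'}\le3\eta,\qquad\sqrt\Delta\,\|\chi\|\le2.\tag{9}$$
If $\Delta'\ge\eta^2\Delta$, take $\xi=0$.

Suppose instead that $\Delta'<\eta^2\Delta$. Let $\mathcal L$ be the spectral subspace of $|\cdot|^2_{B',\Delta'}$ for eigenvalues $\le\Delta'$. Let $\mathcal P$ be the spectral subspace of $|\cdot|^2_{B',\Delta}$ for eigenvalues $>\Delta$. They intersect trivially, because $|\cdot|_{B',\Delta}\le|\cdot|_{B',\Delta'}$. Also $\dim\mathcal L=n=\operatorname{codim}\mathcal P$. So we can write $\psi'=\xi+\chi$ with $\xi\in\mathcal L$ and $\chi\in\mathcal P$. With $t=\sqrt\Delta\|\chi\|$,
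$$|\xi|_{B',\Delta'}\le\sqrt{\Delta'}\,(\|\psi'\|+\|\chi\|)\le\eta+\eta t,\qquad t\le|\chi|_{B',\Delta'}\le\tfrac32+\eta+\eta t .$$
Thus $t\le2$, and (9) follows.

By (9), $\|\rho\chi\|_{B'}\le4\eta\sqrt\Delta$. Summing (7) over $B'$, where the phases agree, gives
$$|\Phi_{B'}(\chi,\psi)|\le\|\rho\chi\|_{B'}\|\psi\|+\|\chi\|\,\|\rho\psi\|_{B'}\le4\eta^2+2\eta .$$
By (6), $|\Phi_{B'}(\xi,\psi)|\le\frac92\eta$ and $|\Phi_B(\psi',\psi)|\le\eta^2$. Hence
$$|\Phi_{\{y\}}(\psi',\psi)|\le\tfrac{13}2\eta+5\eta^2 .$$
By (7) at $y$, this flux differs from $(\overline{\zeta'}\zeta-1)\langle(\psi')_y^-,\psi_y^-\rangle$ by at most $2\eta+\eta^2$. This proves (8).

Suppose $Z(B,y,n)$ contained $d+1$ points at mutual distances greater than $\delta$. By (8), the corresponding $d+1$ unit vectors would have a strictly diagonally dominant Gram matrix. This is impossible in dimension at most $d$. A maximal separated subset therefore gives the cover. ∎

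## 4. The cells are sparse

We record the reasons for growth by *certificates*, which are weighted sets of vertices.

Each vertex of $R_0$ is a certificate of stage $0$ and weight $1$. For $k\ge1$, each unstable $k$-cell $A$ receives one certificate of stage $k$ and weight $m=m_k$:

- If $|A|\le q^{-m}$, it is the *chain* $\{y_{m+1},\dots,y_{2m}\}$ from Lemma 4. We take the first admissible set in a fixed ordering.
- If $|A|>q^{-m}$, it is a *mark*: one vertex of $A$, chosen uniformly using independent auxiliary randomness.

Chains consist of new vertices, so they are pairwise disjoint. Let $w(\Gamma)$ be the total weight of the certificates contained in $\Gamma$. Let $w_k(\Gamma)$ count only those of stage at most $k$. Both are superadditive on disjoint sets.

**Lemma 6.** *For every deterministic $\Gamma\subset V$ and $t\ge0$,*
$$\mathbb P(w(\Gamma)\ge t)\le3^{|\Gamma|}(2q)^t.$$

*Proof.* **Step 1: conditional laws.** Let $\mathcal F_k$ be generated by $R_0,\dots,R_k$, the phases in $R_k$, and the marks of stage at most $k$. Then $R_{k+1}$ and $\approx_k$ are $\mathcal F_k$-measurable.

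The event $R_k=R$ requires that no edge with an endpoint outside $R$ is resonant. Apart from this requirement, the history up to stage $k$ involves only the phases in $R$ and the auxiliary randomness.

So, given $\mathcal F_k$ and all other phases, the phase of a $k$-free vertex has its original law conditioned to avoid at most $d$ discs of radius $\delta$. It gives each disc of radius $\delta$ centred on $\mathbb T$ probability at most $p/(1-dp)\le2p$.

**Step 2: one chain.** Condition on $\mathcal F_{k-1}$. Fix a $k$-cell $A$ with $|A|\le q^{-m}$, where $m=m_k\ge2$, and a set $Y$ of $m$ new vertices of $A$. We bound the probability that $Y$ is the chain of $A$. Since a chain is an induced path, $Y$ has at most two possible orderings $y_{m+1},\dots,y_{2m}$.

Suppose $Y$ is the chain, and let $\psi$ be as in Lemma 4. Put $\beta=a_{y_m}$ and $\Delta=\beta^2/\|\psi\|^2\in(0,1]$. Then
$$\beta^2\ge M^mb_A^2\ge|A|\,b_A^2,\qquad\Delta^{-1}\|\rho\psi\|_A^2=\frac{\mathcal E_A^4}{K^4\beta^2}\le\beta^2 .$$
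For $m<j\le2m$, let $B_j=A\setminus\{y_i:m<i<j\}$. At most $2d|A|$ arcs join $A$ to $\partial A$, and $|\psi|\le b_A$ on each. Hence
$$|\psi|_{B_j,\Delta}^2+\Delta\|\psi\|^2\le(2d+2)\sum_{m\le i<j}a_{y_i}^2\le\frac{4d}{M^2}a_{y_j}^2=\Big(\frac{\eta\,a_{y_j}}2\Big)^2 .$$
Also $\|\psi^-_{y_j}\|\ge a_{y_j}-\|\rho_{y_j}\psi\|\ge a_{y_j}/2$. Rescaling $\psi$ and setting $n_j=n_{B_j\setminus\{y_j\}}(\Delta)$, we obtain
$$\zeta_{y_j}\in Z(B_j,y_j,n_j),\qquad m<j\le2m.\tag{10}$$

By (5), the number of choices for the ordering and the sequence $(n_j)$ is at most
$$2(2d|A|+1)(4d+1)^{m-1}\le|A|(5d)^m.$$
Fix one choice. The set $Z(B_j,y_j,n_j)$ does not depend on the phases at $y_{m+1},\dots,y_j$. Integrate these phases out in increasing order of $j$. By Step 1 and Lemma 5, the event (10) has probability at most $(2dp)^m$. So $Y$ is the chain with conditional probability at most
$$|A|(10d^2p)^m\le(10d^2p/q)^m\le q^m .$$

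The events (10) for different cells involve disjoint sets of phases. The same successive integration therefore gives the product of these bounds for several cells. A prescribed vertex is the mark of its cell with probability at most $q^m$, independently for different cells, given all phases.

**Step 3: all stages.** Fix $X,Y\subset\Gamma$ and a finite set $\mathcal M\subset\Gamma\times\{1,2,\dots\}$. Put
$$W=|X|+|Y|+\sum_{(v,k)\in\mathcal M}m_k .$$
Say that this triple *occurs* if $X\subset R_0$, $Y$ is a union of chains, and $v$ is a mark of stage $k$ for every $(v,k)\in\mathcal M$.

If $X\subset R_0$, choose a resonant edge at each point of $X$. There are at most $d^{|X|}$ choices, and the chosen edges contain a forest with at least $|X|/2$ edges. Integrating out leaves one at a time gives
$$\mathbb P(X\subset R_0)\le(d\sqrt p)^{|X|}\le q^{|X|}.$$

Let $Y_k=Y\cap(R_k\setminus R_{k-1})$ and $t_k=|Y_k|+m_k\#\{v:(v,k)\in\mathcal M\}$. These are $\mathcal F_{k-1}$-measurable. Let $\mathcal A_k\in\mathcal F_k$ be the event that $Y_k$ is a union of stage-$k$ chains and that the prescribed stage-$k$ marks are present.

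Step 2 gives $\mathbb P(\mathcal A_k\mid\mathcal F_{k-1})\le q^{t_k}$. Thus $\prod_{k\le n}1_{\mathcal A_k}q^{-t_k}$ is a supermartingale. If the triple occurs, then all $\mathcal A_k$ hold and $\sum_kt_k=W-|X|$. So the triple occurs with probability at most $q^W$.

If $w(\Gamma)\ge t$, some triple with $W\ge t$ occurs. Therefore
$$\mathbb P(w(\Gamma)\ge t)\le(2q)^t\sum_{X,Y,\mathcal M}2^{-W}=(2q)^t\Big(\tfrac94\prod_{k\ge1}(1+2^{-2^k})\Big)^{|\Gamma|}=(2q)^t3^{|\Gamma|}.\qquad∎$$

Next we show that points of a cell can be connected by a set in which certificates are dense. The density does not deteriorate with the stage.

**Lemma 7.** *For every $k$-cell $A$ and nonempty $T\subset A$, there is a connected set $\Gamma$ with $T\subset\Gamma\subset A$ and*
$$|\Gamma|-30w_k(\Gamma)\le4m_k(|T|-2)_+-28m_k1_{\{A\text{ unstable}\}} .$$

*Proof.* We use induction on $k$. For $k=0$, take $\Gamma=A$. Let $k\ge1$ and $m=m_k$. If $A$ has no new vertex, it is a stable $(k-1)$-cell and the induction hypothesis applies.

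Otherwise $A$ has $s\ge1$ unstable children. Contract each child to a single node. Every node of the contracted graph is joined to some unstable child, its *root*, by a path with at most $2m$ new vertices. Roots of adjacent nodes are joined using at most $4m$ new vertices. Since $A$ is connected, all unstable children can be connected using at most $4m(s-1)$ new vertices.

Join each point of $T$ to its root. If $A$ is unstable, also include its certificate and join it to a root, using at most $3m$ further new vertices. A chain is included as a path in the contracted graph. This path is simple, because an induced $\approx_{k-1}$-path cannot use the same child twice. We obtain a connected subgraph with at most $2m(|T|+2s)$ new vertices.

Let $T'$ be $T$ together with the mark of $A$, if there is one. Take a spanning tree of the subgraph that contains the chain path, if there is one. Repeatedly delete leaves that are not unstable children, are not on the chain path, and contain no point of $T'$. Call the resulting tree $\mathcal T$.

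For each child $C$ in $\mathcal T$, let $T_C$ consist of $T'\cap C$ and the endpoints in $C$ of the edges of $\mathcal T$. Attach one pendant leaf to $\mathcal T$ for each point of $T'$. The enlarged tree has at most $|T|+s+2$ leaves, and $|T_C|$ is at most the degree of $C$ in it. In a tree with at least two nodes, $\sum(\deg-2)_+$ equals the number of leaves minus $2$. Thus
$$\sum_C(|T_C|-2)_+\le|T|+s .$$

Apply the induction hypothesis to each pair $(C,T_C)$. Let $\Gamma$ be the union of the resulting sets and the new vertices of $\mathcal T$. It is connected and contains $T$. If $A$ is unstable, it also contains the certificate of $A$. Since $m_{k-1}=m/2$,
$$|\Gamma|-30w_k(\Gamma)\le2m(|T|+2s)+2m(|T|+s)-14ms-30m1_{\{A\text{ unstable}\}}.$$
The first three terms sum to $4m(|T|-2s)\le4m(|T|-2)$. ∎

Fix $o\in V$ and an integer $L\ge40$. Let $\Lambda_r$ be the ball of radius $r$ about $o$ in the full graph. The number $N=d^{8L}$ bounds both $|\Lambda_{7L}|$ and the number of arcs with tail in $\Lambda_{7L}$. For a connected set $C$, let $\ell(C)$ be one plus the diameter of the graph induced by $C$.

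Call a family of disjoint connected sets *sparse* if
$$\sum_{C:\,C\cap\gamma\ne\emptyset}\ell(C)<|\gamma|/2$$
for every self-avoiding path $\gamma$ of the full graph that starts in $\Lambda_{7L}$ and has $|\gamma|\ge L$ vertices.

**Proposition 8.** *For fixed $\Omega$ and $\lambda$, the cells of $(U_\Omega,\lambda)$ form a sparse family, except with probability at most $\varepsilon_L=(d^{13}p^{1/300})^L$.*

*Proof.* Suppose $\gamma$ violates sparsity. In each cell $C$ meeting $\gamma$, choose a point of $\gamma$ and a point farthest from it within $C$. Lemma 7 gives a connected set $\Gamma_C\subset C$ containing both, with
$$\ell(C)/2\le|\Gamma_C|\le30w(\Gamma_C).$$
Then $|\gamma|\le4\sum|\Gamma_C|$. The connected set $\Gamma=\gamma\cup\bigcup\Gamma_C$ therefore satisfies
$$L\le|\Gamma|\le5\sum|\Gamma_C|\le150w(\Gamma).$$
At most $Nd^{2n}$ connected sets of size $n$ meet $\Lambda_{7L}$. By Lemma 6, the probability is at most
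$$N\sum_{n\ge L}\big(3d^2(2q)^{1/150}\big)^n\le2N(d^4p^{1/300})^L\le\varepsilon_L.\qquad∎$$

**Lemma 9.**

*(a) Let $X$ be the union of all sets in two sparse families, and let $0\le r\le5L$ be an integer. In the full graph there is $I\supset\Lambda_r$ with $I\cup\partial I\subset\Lambda_{r+L}$ and $\partial I\cap X=\emptyset$.*

*(b) Suppose the cells are sparse. If $u\in\Lambda_{7L}$ and $\operatorname{dist}(u,v)\ge L$, every $\approx$-path from $u$ to $v$ has at least $L/2$ steps.*

*Proof.* A shortest path within any set containing $C$ has at most $\ell(C)$ vertices in $C$.

(a) Let $I$ consist of $\Lambda_r$ and all vertices reachable from it through $X$. Then $\partial I\cap X=\emptyset$. Suppose $I\not\subset\Lambda_{r+L-1}$, and take a shortest path $\gamma$ in $X$ between the spheres of radii $r+1$ and $r+L$. It has at least $L$ vertices. Each family covers fewer than half of them, a contradiction.

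(b) Suppose the $\approx$-path has $t$ steps. Take a shortest ordinary path $\gamma$ from $u$ to $v$ within the union of its vertices and all cells. Then $|\gamma|\ge L+1$ and $|\gamma|<t+1+|\gamma|/2$. Hence $2t\ge L$. ∎

## 5. From one spectral parameter to all eigenvalues

For $\Omega\subset\Lambda_{7L}$, let $P_\nu$ be the eigenprojections of $U_\Omega$. Put
$$G_\lambda=\sum_{\nu\ne\lambda}\frac{P_\nu}{\nu-\lambda},\qquad\tau=NK^2M^{1-L/2}.$$
Call $\lambda$ *good for $\Omega$* if there is a sparse family, with union $X$, such that the following hold for arcs $e,f$ of $\Omega$.

- **(G1)** If $e$ has an endpoint outside $X$, then $\|P_\nu e\|^2\le K^2|\nu-\lambda|$ for all $\nu$. In particular $P_\lambda e=0$.
- **(G2)** If an endpoint $u$ of $e$ and the tail $v$ of $f$ lie outside $X$, and $\operatorname{dist}(u,v)\ge L$, then $|\langle e,G_\lambda f\rangle|\le\tau$.

**Lemma 10.** *If the cells of $(U_\Omega,\lambda)$ are sparse, then $\lambda$ is good for $\Omega$.*

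*Proof.* Use the family of cells. Applying (4) with $A=\Omega$ to unit eigenvectors gives (G1).

For (G2), put $\psi=G_\lambda f$. Since $P_\lambda f=0$, we have $(U_\Omega-\lambda)\psi=f$, so $\rho_x\psi=0$ for $x\ne v$. By (G1), $a_x(\psi)\le NK^2$ at every free $x$.

If $a_u>0$, apply Lemma 3 repeatedly with $A=\Omega\setminus\{v\}$, starting at $u$. The amplitude grows by a factor at least $M$ per step until we reach $v$ or a neighbour of $v$. By Lemma 9(b), this takes at least $L/2-1$ steps. Hence $a_u\le\tau$. ∎

Let $\mathcal B_o$ be the set of $\lambda$ that fail to be good for at least one of $\Lambda_{2L}$ and $\Lambda_{7L}$. It depends only on the phases in $\Lambda_{7L}$. By Proposition 8 and Lemma 10,
$$\mathbb P(\lambda\in\mathcal B_o)\le2\varepsilon_L\quad\text{for each fixed }\lambda.\tag{11}$$

**Lemma 11.** *If $\operatorname{dist}(o,o')>14L$, then $\mathbb P(\mathcal B_o\cap\mathcal B_{o'}\ne\emptyset)\le48N^3\varepsilon_L$.*

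*Proof.* Whether $\lambda$ is good is determined by which of the numerical inequalities in (G1) and (G2) hold. For each ball there are at most $N$ eigenvalues and at most $N^2$ inequalities of each type.

An inequality in (G1) can change truth value at no more than two points. Off the spectrum, squaring an inequality in (G2) and clearing denominators gives a sign condition on a trigonometric polynomial of degree at most $N$. This polynomial vanishes identically or has at most $2N$ zeros.

So there is a nonempty set $Z_o$ of at most $6N^3$ points, determined by the phases in $\Lambda_{7L}$, such that membership in $\mathcal B_o$ is constant on each component of $\mathbb T\setminus Z_o$.

If $\mathcal B_o$ and $\mathcal B_{o'}$ meet, then for some $z\in Z_o\cup Z_{o'}$ their intersection contains either $z$, or $ze^{i/n}$ for all large $n$. The set $Z_o$ is independent of $\mathcal B_{o'}$, and conversely. For each $z$, each of the two alternatives has conditional probability at most $2\varepsilon_L$, by (11) and Fatou's lemma. A union bound finishes the proof. ∎

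A good $\lambda$ can be arbitrarily close to the spectrum of the ball, because nearly trapped states are not excluded. The next lemma handles this by cancelling the small denominator. Let $\Pi_\lambda$ be the eigenprojections of $U$, and put $\sigma=4N^{5/2}K^2\tau$. Since $K\le M^2$, $M\ge1/p$ and $L\ge40$,
$$2N\tau\le\sigma\le d^{28L}M^{10-L/2}\le(d^{28}p^{1/4})^L<1.\tag{12}$$

Let $\mathcal D_o$ be the event that the cells of $(U_{V\setminus\Lambda_{2L}},\nu)$ are sparse for every eigenvalue $\nu$ of $U_{\Lambda_{2L}}$. By independence and Proposition 8, $\mathbb P(\mathcal D_o^c)\le N\varepsilon_L$.

**Lemma 12.** *Suppose $\mathcal D_o$ holds and $\lambda\notin\mathcal B_o$. If $e$ has tail $o$ and $f$ has tail outside $\Lambda_{7L}$, then $|\langle e,\Pi_\lambda f\rangle|\le\sigma$.*

*Proof.* Put $\psi=\Pi_\lambda f$, so $U\psi=\lambda\psi$ and $\|\psi\|\le1$. Let $\nu_0$ be an eigenvalue of $U_{\Lambda_{2L}}$ nearest to $\lambda$, and let $\Delta=|\lambda-\nu_0|$. We have three sparse families:

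- $\mathcal C_0$, witnessing that $\lambda$ is good for $\Lambda_{2L}$;
- $\mathcal C_1$, the cells of $(U_{V\setminus\Lambda_{2L}},\nu_0)$;
- $\mathcal C_2$, witnessing that $\lambda$ is good for $\Lambda_{7L}$.

Apply Lemma 9(a) to $\mathcal C_0,\mathcal C_2$ with $r=0$ to get $I_0$. Apply it to $\mathcal C_1,\mathcal C_2$ with $r=3L$ and $r=5L$ to get $I_1$ and $I_2$. Put $\beta_i=\max_{x\in\partial I_i}a_x(\psi)$.

For $i=0,2$, let $\chi_i$ be the restriction of $\psi$ to arcs with an endpoint in $I_i$. Then $h_i=(U-\lambda)\chi_i$ is supported on arcs with tail in $\partial I_i$, and $\|h_i\|_1\le2N\beta_i$. Moreover,
$$h_0=(U_{\Lambda_{2L}}-\lambda)\chi_0,\qquad h_2=(U_{\Lambda_{7L}}-\lambda)\chi_2 .$$

*The large ball.* For $U_{\Lambda_{7L}}$ we have $\chi_2=G_\lambda h_2+P_\lambda\chi_2$. The set $\partial I_0\cup\partial I_1$ lies in $I_2$, at distance at least $L$ from $\partial I_2$. By (G1) and (G2),
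$$\max(\beta_0,\beta_1)\le2N\tau\beta_2 .$$

*The exterior.* The set $A=V\setminus(I_1\cup\partial I_1)$ contains $\partial I_2$. It splits no cell of $\mathcal C_1$, because cells are connected and avoid $\partial I_1$. Restrict $\psi$ to the arcs of $V\setminus\Lambda_{2L}$. At spectral parameter $\nu_0$, the restriction has $\|\rho\psi\|_A\le\Delta$. By (4),
$$\beta_2\le\max(\beta_1,K\sqrt\Delta).$$

Since $2N\tau<1$, these two bounds give $\beta_2\le K\sqrt\Delta$, and then
$$\beta_0\le2N\tau K\sqrt\Delta .$$

*The small ball.* Suppose $\Delta>0$. By (G1) for $\Lambda_{2L}$, each of its eigenprojections satisfies
$$\|P_\nu\chi_0\|=\frac{\|P_\nu h_0\|}{|\nu-\lambda|}\le\frac{2NK\beta_0}{\sqrt\Delta}\le4N^2K^2\tau .$$
There are at most $N$ eigenvalues, so $|\psi(e)|\le\|\chi_0\|\le\sigma$.

If $\Delta=0$, then $\beta_0=0$, so $U\chi_0=\lambda\chi_0$. Hence
$$\|\chi_0\|^2=\langle\chi_0,\Pi_\lambda f\rangle=\langle\chi_0,f\rangle=0,$$
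and $\psi(e)=0$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

First let the graph be finite. Put $D(e,f)=\max_\lambda|\langle e,\Pi_\lambda f\rangle|$, which is symmetric in $e,f$. Let $e,f$ have tails $o,o'$ at distance $r\ge600$, and take $L=\lceil r/15\rceil$. Then $L\ge40$ and $14L<r$.

Outside an event of probability $50N^3\varepsilon_L$, both $\mathcal D_o$ and $\mathcal D_{o'}$ hold and $\mathcal B_o\cap\mathcal B_{o'}=\emptyset$. Then, for every $\lambda$, Lemma 12 applies at $o$ or at $o'$, so $D(e,f)\le\sigma$. Using (12) and $d\le p^{-10^{-5}}$,
$$\mathbb E\,D(e,f)\le50N^3\varepsilon_L+\sigma\le(d^{39}p^{1/300})^L\le p^{L/400}\le p^{r/6000}.\tag{13}$$

It remains to sum over eigenvalues, since $Q(e,f)=\sum_\lambda|\langle f,\Pi_\lambda e\rangle|$. Give each arc $h$ at distance $j$ from $e$ the weight $\omega(h)=d^{-2(j+1)}$. There are at most $d^{j+1}$ such arcs, so $\sum_h\omega(h)\le1$.

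For each $\lambda$ with $\Pi_\lambda e\ne0$, put $\phi_\lambda=\Pi_\lambda e/\|\Pi_\lambda e\|$, and choose an arc $h$ with $|\phi_\lambda(h)|^2\ge\omega(h)$. The $\phi_\lambda$ are orthonormal, so each $h$ is chosen at most $1/\omega(h)$ times. If $h$ is chosen for $\lambda$, then
$$|\langle f,\Pi_\lambda e\rangle|\le\|\Pi_\lambda e\|\le\omega(h)^{-1/2}D(e,h).$$
Use this bound for $j>r$, and the bound $D(e,f)$ for $j\le r$. By (13),
$$\mathbb E\,Q(e,f)\le\sum_{j\le r}d^{3(j+1)}p^{r/6000}+\sum_{j>r}d^{4(j+1)}p^{j/6000}\le d^{5r}p^{r/6000}\le p^{r/10^4}.$$

For an infinite graph, apply this to the finite walks $U_{\Lambda_n}$, with correlators $Q_n$. For each trigonometric polynomial $F$, we have $F(U)e=F(U_{\Lambda_n})e$ for all large $n$. The supremum defining $Q$ can be restricted to such $F$. Hence $Q\le\liminf_nQ_n$, and Fatou's lemma gives the bound.

In particular, almost surely $\sum_fd^{\operatorname{dist}(e,f)}Q(e,f)<\infty$ for every $e$. Each orbit $\{U^ne\}$ is then relatively compact, so $e$ lies in the pure point subspace. The vectors $\Pi_\lambda e$ decay exponentially and have dense span. Gram–Schmidt within each eigenspace gives the required basis. ∎

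### Proof of Theorem 2

By compactness, $\sup_z\mu\{\zeta:|\zeta-z|\le\delta\}\to\alpha$ as $\delta\to0$. So Theorem 1 applies, for a suitable $\delta$, with any $p\in(\alpha,d^{-10^5}]$. Since $Q\le1$, this gives $g_*\ge10^{-4}\log(1/p)$. Letting $p\downarrow\alpha$ proves the lower bound, and shows that $g_*=\infty$ when $\alpha=0$.

It remains to show that $g_*\le2\log(1/\alpha)$ whenever $\alpha>0$. On $\mathbb Z$, take
$$S_x=\begin{pmatrix}\cos t&i\sin t\\ i\sin t&\cos t\end{pmatrix}$$
with $t>0$ arbitrarily small. Let $z_0$ be an atom of mass $\alpha$, and let $W$ be the walk with all phases equal to $z_0$. Its Fourier symbol has eigenvalues
$$z_0\Big(i\sin t\cos k\pm\sqrt{1-\sin^2t\cos^2k}\Big).$$
These are distinct, analytic and nonconstant in $k$.

Let $X$ multiply each arc by the position of its tail, and let $e$ have tail $0$. Differentiating in $k$, as in [15], gives $\|XW^ne\|=vn+O(1)$ with $v>0$. Since $|X|\le n$ on the support of $W^ne$, for large $n$ we get
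$$\|1_{\{|X|>vn/2\}}W^ne\|\ge v/2.$$

For large $r$, take $n=\lceil2r/v\rceil$. Let $P$ and $P'$ project onto the arcs whose tail, respectively head, lies in $[-r,r]$. They differ on four arcs, each at distance at least $r$ from $e$.

With probability $\alpha^{2r+1}$, all phases in $[-r,r]$ equal $z_0$. On this event $PU=WP'$, and telescoping gives
$$\frac v2\le\|PU^ne-W^ne\|\le\sum_{j<n}\|(P'-P)U^je\|\le n\sum_f\sup_j|\langle f,U^je\rangle|,$$
where $f$ runs over those four arcs. Thus (1) implies
$$4c\,e^{-gr}\ge\frac{v\,\alpha^{2r+1}}{2n}.$$
Letting $r\to\infty$ gives $g\le2\log(1/\alpha)$. ∎
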